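# The countable set-homogeneous graphs and tournaments

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the countably infinite set-homogeneous graphs. Each is homogeneous, or is the circular graph $R(3)$ of Droste, Giraudet, Macpherson and Sauer, or is its complement. More generally, we classify the countably infinite graphs that are $k$-set-homogeneous for infinitely many $k$. We also prove that a countably infinite tournament with this property is homogeneous.

## 1. Introduction

All subgraphs and embeddings are induced. A graph or tournament is **$k$-homogeneous** if every isomorphism between $k$-element substructures extends to an automorphism. It is **$k$-set-homogeneous** if, whenever two $k$-element substructures are isomorphic, *some* automorphism maps one onto the other. It is **homogeneous**, or **set-homogeneous**, if the corresponding condition holds for all $k$. Its **age** is the class of finite structures that embed in it.

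### Previous results

Lachlan and Woodrow [11] classified the countably infinite homogeneous graphs. Up to complementation, they are:

- the disjoint unions of cliques of equal size;
- the Henson graphs, whose ages are the classes of all finite $K_m$-free graphs, $m\ge3$;
- the random graph, whose age is the class of all finite graphs.

Ahlman [1] classified the countably infinite graphs that are $k$-homogeneous for all large $k$. Let $M_t$ be the complete multipartite graph with $\aleph_0$ parts of finite size $t$, and write $+$ for disjoint union. Up to complementation, his non-homogeneous examples are:

- **(A1)** $M_t+F$, where $t\ge1$ and $F$ is a nonempty finite homogeneous graph;
- **(A2)** $M_t+M_t$, where $t\ge2$;
- **(A3)** two copies of $M_t$, where $t\ge1$, with the $i$th part of one completely joined to the $i$th part of the other for each $i$.

Set-homogeneity goes back to Fraïssé and Pouzet, and is well understood for finite graphs. Ronse [13] proved that finite set-homogeneous graphs are homogeneous (see also Enomoto [7]), so they appear in Gardiner's list [8]. Li, Yin and Zhou [12] recently classified, for each $k\geq 2$, the finite graphs that are $j$-set-homogeneous for all $j\le k$.

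For infinite graphs the best result dates from 1994. Take a countable dense subset of the circle $\mathbb R/\mathbb Z$ with no two points at distance $1/3$, and join two points if their distance is less than $1/3$. Droste, Giraudet, Macpherson and Sauer [5] proved that this graph, $R(3)$, is set-homogeneous but not 3-homogeneous. They also proved that every other countably infinite set-homogeneous graph, apart from its complement, is $k$-homogeneous for $k\le3$. The full classification remained open; see [2] for a recent account.

Gray, Macpherson, Praeger and Royle [9] proved that finite set-homogeneous tournaments are homogeneous. They also classified the countably infinite set-homogeneous oriented graphs that are not 2-homogeneous. That class contains no tournaments.

### New results

**Theorem A.** *A countably infinite graph is $k$-set-homogeneous for infinitely many $k$ if and only if it or its complement is homogeneous, is $R(3)$, or is one of (A1)–(A3).*

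**Corollary B.** *Let $\Gamma$ be a countably infinite graph.*

1. *$\Gamma$ is set-homogeneous if and only if it is homogeneous, or is $R(3)$ or its complement.*
2. *If $\Gamma$ is $k$-set-homogeneous for infinitely many $k$, then it is so for all large $k$. The same holds for $k$-homogeneity.*

**Theorem C.** *A countably infinite tournament that is $k$-set-homogeneous for infinitely many $k$ is homogeneous. Hence, by Lachlan [10], it is $(\mathbb Q,<)$, the dense local order, or the random tournament.*

A single value of $k$ does not suffice in Theorem A. For each $k$ there are continuum many countable graphs that are $k$-homogeneous but not $(k+1)$-homogeneous [6].

The difficulty is that set-homogeneity gives amalgamation only up to an unknown automorphism of the base. When the graph contains all forests, we attach trees to make the base rigid. This produces a true amalgamation class, to which the Lachlan–Woodrow theorem applies (§3). In §4 we reduce the case of infinite VC-dimension to this one. Sections 5 and 6 treat the remaining graphs directly.

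The derived classes and two-outcome amalgams of §3, and the Ramsey argument of Lemma 4.1, adapt ideas of Lachlan, Woodrow and Cherlin [11, 10, 4]. Besides Fraïssé's theorem and standard Ramsey and compactness arguments, the proof of Theorem A uses three published results: the Lachlan–Woodrow theorem, Ronse's theorem, and the set-homogeneity of $R(3)$.

## 2. Preliminaries

Throughout §§2–6, $\Gamma$ is a countably infinite graph with vertex set $V$, automorphism group $G$ and age $\mathcal A$. We assume that
$$S=\{k\ge 4:\Gamma\text{ is $k$-set-homogeneous}\}$$
is infinite.

Adjacency is written $\sim$. Sets or tuples in the same $G$-orbit are **conjugate**. Two disjoint sets are **complete** to each other if all edges between them are present, and **anticomplete** if none are.

The **trace** on $U\subseteq V$ of a vertex $x\notin U$ is its set of neighbours in $U$. The set $U$ is **shattered** if all its subsets are traces. The graph has **infinite VC-dimension** if it has arbitrarily large finite shattered sets.

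Every finite tuple lies in a set with size in $S$. So $G$ is oligomorphic: it has finitely many orbits on $V^n$ for each $n$. A sequence of tuples is **indiscernible** if any two finite increasing subsequences of equal length are conjugate. Ramsey's theorem and König's lemma give the following standard fact about oligomorphic groups (see [3]).

**Extraction.** *Given arbitrarily long finite sequences of $d$-tuples, there is an indiscernible sequence indexed by $\mathbb Q$, each of whose finite increasing subsequences is conjugate to a subsequence of a given one.*

**Lemma 2.1.** *For each $j$, the $j$-sets contained in infinite cliques are all conjugate. The same holds for independent sets.*

*Proof.* If there is an infinite clique, Ramsey's theorem gives one whose $j$-subsets are all conjugate. Every clique with size in $S$ is conjugate to a subset of it. ∎

**Lemma 2.2.** *Let $A\subseteq V$ with $|A|\in S$, and let $B$ and $B^*$ be finite graphs containing $A$, with $B^*\in\mathcal A$. If every automorphism of $A$ extends to an embedding $B\to B^*$, then every automorphism of $A$ extends to an embedding $B\to\Gamma$.*

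*Proof.* Since $|A|\in S$, there is an embedding $e:B^*\to\Gamma$ with $e(A)=A$. Given $\sigma\in\operatorname{Aut}(A)$, compose $e$ with an embedding $B\to B^*$ extending $(e|_A)^{-1}\sigma$. ∎

The next lemma is a variant of the uniqueness theorem of [5].

**Lemma 2.3.** *If $\Delta$ is a countable set-homogeneous graph with age $\mathcal A$, then $\Gamma\cong\Delta$.*

*Proof.* Consider finite partial isomorphisms between these graphs, in either direction. Call one *extendable* if it extends to an embedding of each finite superset of its domain. The empty map is extendable, and so is a composite of extendable maps.

An extendable map $f$ has an extendable extension to any finite superset of its domain. Indeed, its extensions to that set fall into finitely many orbits under the pointwise stabiliser of the image of $f$. One orbit must work for all larger finite sets.

If $A$ and $A'$ are isomorphic sets in the two graphs, with size in $S$, then some map $A'\to A$ is extendable. Indeed, each finite superset of $A'$ has an embedding taking $A'$ onto $A$, and there are only finitely many maps $A'\to A$.

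Now let $f:A\to A'$ be extendable with $|A|\in S$, and choose an extendable $f':A'\to A$. Since $(f'f)^n=\mathrm{id}$ for some $n\geq1$, the map $f^{-1}=(f'f)^{n-1}f'$ is extendable. A back-and-forth construction through sets with size in $S$ gives an isomorphism. ∎

## 3. Graphs containing all forests

**Proposition 3.1.** *If $\mathcal A$ contains all finite forests, then $\Gamma$ is a Henson graph or the random graph.*

*Proof.* A *forest extension* of a finite graph is obtained by adding finitely many vertices in turn, each with at most one neighbour among the vertices already present. Let $\mathcal B$ be the class of finite graphs all of whose forest extensions lie in $\mathcal A$. Then $\mathcal B\subseteq\mathcal A$, and $\mathcal B$ is hereditary and contains all forests.

**Step 1: $\mathcal B$ has the amalgamation property.**

Let $A_1,A_2\in\mathcal B$ intersect in a common subgraph $A_0$, possibly empty. Let $D_1,\dots,D_r$ be all the graphs on $A_1\cup A_2$ that induce $A_1$ and $A_2$. Suppose that none lies in $\mathcal B$. Choose forest extensions $D_i\cup F_i\notin\mathcal A$, with the sets $F_i$ of new vertices disjoint.

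Attach all the $F_i$ to $A_1\cup A_2$ simultaneously, leaving adjacency between $A_1\setminus A_0$ and $A_2\setminus A_0$ undecided. Also attach a new leaf to each vertex of $A_1\cup A_2$. Let $E$ consist of $A_0$ and all the attached vertices.

Enlarge $E$ to a graph $E'$ by adding leaves until the vertices of $E$ have distinct degrees in $E'$, all at least 2. Then add isolated vertices so that $|E'|\in S$. Every automorphism of $E'$ fixes $E$ pointwise.

For $j=1,2$, the graph $A_j\cup E'$ is a forest extension of $A_j$, so it has an embedding $e_j$ in $\Gamma$. We may arrange that $e_1(E')=e_2(E')$. Then $e_1$ and $e_2$ agree on $E$. The images of $A_1\setminus A_0$ and $A_2\setminus A_0$ are disjoint, because the leaves in $E$ distinguish them. Hence some $D_i\cup F_i$ embeds in $\Gamma$, a contradiction.

By Fraïssé's theorem, $\mathcal B$ is the age of a homogeneous graph. It contains all forests, so by the Lachlan–Woodrow theorem it consists of all finite graphs, or of all finite $K_m$-free graphs for some $m\ge3$. By Lemma 2.3 it suffices to show that $\mathcal A=\mathcal B$. We may therefore assume the second case, and must show that $K_m\notin\mathcal A$.

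**Step 2: if $A\subseteq V$ is finite and $B\supseteq A$ is a finite $K_m$-free graph, then $B$ embeds in $\Gamma$ over $A$**, that is, fixing $A$ pointwise.

If $|A|\in S$, glue one copy of $B$ to $A$ along each automorphism of $A$, with no further edges. The result is $K_m$-free, so Lemma 2.2 applies. If $A$ lies in a $K_m$-free set $A'\subseteq V$ with $|A'|\in S$, apply this to the free amalgam of $A'$ and $B$ over $A$.

Such an $A'$ always exists, by induction on $|A|$. This is clear for $A=\varnothing$. Otherwise take $a\in A$. The inductive hypothesis gives an independent set $I$ of any desired size, disjoint from $A$ and anticomplete to $A-a$. Vertices of $I$ have degree at most one in $A\cup I$, so this graph is $K_m$-free.

**Step 3: $K_m\notin\mathcal A$.**

Suppose otherwise. Since $K_m\notin\mathcal B$, there is a smallest forest extension $H\notin\mathcal A$ of an $m$-clique $K$. Note that $K$ is its only $m$-clique. Let $z$ be the last vertex added, and identify $H_0=H-z$ with a subgraph of $\Gamma$. Choose distinct $a,c,d\in K$ with $z\not\sim a$ and $z\not\sim d$.

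Take a second, abstract copy $H'$ of $H$. Identify one vertex of its $m$-clique with $a$, and call another $z'$. Partition $W=H'\setminus\{a,z'\}$ into $W_1$ and $W_2$ so that:

- $W_1$ is independent and anticomplete to $\{a,z'\}$;
- $W_2$ is $K_{m-1}$-free.

For $m\ge4$, take $W_1=\varnothing$. For $m=3$, deleting the edge $az'$ from $H'$ leaves a forest. In a proper 2-colouring of this forest, $a$ and $z'$ have the same colour. Let $W_2$ be the other colour class.

We now apply Step 2 three times.

First, embed $W_1$ anticomplete to $H_0-c$. Its image avoids $c$, since $c\sim a$.

Second, embed $W_2$ over $(H_0-d)\cup W_1$, with the edges to $W_1\cup\{a\}$ prescribed by $H'$ and no others. This extension is $K_m$-free. Indeed, vertices of $W_1$ have degree at most one in the base, and a clique meeting $W_2$ lies in $H'-z'$. The image avoids $d$, since $d\sim c$.

Every edge between $H_0-a$ and $W$ now joins $c$ to $W_1$ or $d$ to $W_2$.

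Third, over $(H_0-a)\cup W$, embed a vertex $y$ which relates to $H_0-a$ as $z$ does and to $W$ as $z'$ does. We check that this extension is $K_m$-free. A clique missing $W$ lies in a copy of $H-a$, and a clique missing $H_0-a$ lies in a copy of $H'-a$. Any other clique is of one of two kinds:

- It contains $c$ and meets $W_1$. Then it omits $y$ and has size 2.
- It contains $d$ and meets $W_2$. Then it omits $y$, lies in $\{d\}\cup W_2$, and has size at most $m-1$.

So $y$ exists. Also $y\ne a$, since $y\not\sim d$. If $y\not\sim a$, then $H_0\cup\{y\}\cong H$. If $y\sim a$, then $W\cup\{a,y\}\cong H$. Both contradict $H\notin\mathcal A$. ∎

## 4. Infinite VC-dimension

**Lemma 4.1.** *Let $\mathcal U$ be a class of finite graphs, any finitely many of which embed with disjoint images in a single member. Suppose that every member is isomorphic to a shattered set. Then $\mathcal A$ contains either all graphs $U\cup L$ with $U\in\mathcal U$ and $L$ independent, or all such graphs with $L$ a clique. Here the edges between $U$ and $L$ are arbitrary.*

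*Proof.* Suppose that $U_0\cup L_0$ and $U_1\cup L_1$ are not in $\mathcal A$, with $L_0$ independent and $L_1$ a clique. Choose $N$ so that every $N$-vertex graph contains $L_0$ or $L_1$.

Inside one shattered set, choose disjointly a copy $U_{i,J}$ of $U_i$ for each $i\in\{0,1\}$ and each $|L_i|$-subset $J$ of $\{1,\dots,N\}$, together with $N$ further vertices. Choose $x_1,\dots,x_N$ outside the shattered set so that $(x_j)_{j\in J}$ is attached to $U_{i,J}$ as $L_i$ is to $U_i$. Use the further vertices to give the $x_j$ distinct traces. A copy of $L_0$ or $L_1$ among the $x_j$ gives a contradiction. ∎

**Proposition 4.2.** *If $\Gamma$ has infinite VC-dimension, then $\Gamma$ or its complement is a Henson graph or the random graph.*

*Proof.* By Proposition 3.1, it suffices to show that $\Gamma$ or its complement contains all finite bipartite graphs. By Ramsey's theorem and complementation, we may assume that arbitrarily large independent sets are shattered. By Lemma 4.1, we may then assume that $\mathcal A$ contains every *split graph* $(K,I)$, meaning every finite graph partitioned into a clique $K$ and an independent set $I$.

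We first record an extension property.

> $(*)$ Let $A=(K,I)$ be a split subgraph of $\Gamma$ with $|A|\in S$, and suppose that $\operatorname{Aut}(A)$ preserves $K$. Let $B=(K',I')$ be a split graph extending $A$, with $K\subseteq K'$ and $I\subseteq I'$. Then every automorphism of $A$ extends to an embedding $B\to\Gamma$.

To see this, glue a copy of $B$ along each automorphism of $A$, join all the clique vertices, and apply Lemma 2.2.

Call two vertices *twins* if they have the same neighbours apart from each other. No vertex has both an adjacent and a non-adjacent twin. So $\operatorname{Aut}(A)$ preserves $K$ whenever each vertex of $K$ has an adjacent twin and each vertex of $I$ has a non-adjacent twin.

Say that two sets have *relation 1* if they are complete to each other, and *relation 0* if they are anticomplete.

**Claim.** *For every $n\geq2$ there are a clique $K$ and an independent set $I$ with relation 0 or 1, and a vertex $x\notin K\cup I$ with at least $n$ neighbours and $n$ non-neighbours in each of $K$ and $I$.*

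Since all split graphs embed, $\Gamma$ has an infinite clique, by extraction. So every clique with size in $S$ extends to an infinite one. Among vertices lying in such cliques, there is one with as many neighbours and non-neighbours as we wish in some independent set. There is another with the same property for some clique. These vertices are conjugate by Lemma 2.1, so a single vertex $x$ has both properties.

Give the neighbours of $x$ colour 1 and its other non-neighbours colour 0, leaving $x$ uncoloured. By the bipartite Ramsey theorem, there are a clique $K_0\cup K_1$ and a disjoint independent set $I_0\cup I_1$, with subscripts indicating colour, such that each pair $(K_\alpha,I_\beta)$ has some relation $\varepsilon(\alpha,\beta)$. The four sets can be arbitrarily large, so we may take them of size at least $2n$ with total size in $S$. The twin criterion shows that $(*)$ applies to their union.

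Partition $K_\alpha=K_\alpha^0\cup K_\alpha^1$ and $I_\beta=I_\beta^0\cup I_\beta^1$ into sets of size at least $n$. Use $(*)$ to add clique vertices $p_i$ and independent vertices $q_i$, for $0\le i\le8n$, such that:

- each $p_i$ has relation $\varepsilon$ to $I_\beta^\varepsilon$, for all $\beta,\varepsilon$;
- each $q_i$ has relation $\varepsilon$ to $K_\alpha^\varepsilon$, for all $\alpha,\varepsilon$;
- $p_i\sim q_j$ if and only if $i<j$.

Discard any index involving $x$. For some $2n$ indices, the pairs $(p_i,q_i)$ have the same colours $(\alpha,\beta)$. Put $\varepsilon=\varepsilon(1-\alpha,1-\beta)$. Use the first and last $n$ of these indices, in the appropriate order, to choose $n$ of the $p_i$ and $n$ of the $q_j$, forming sets $P$ and $Q$ with relation $\varepsilon$. Then $K=P\cup K_{1-\alpha}^\varepsilon$ and $I=Q\cup I_{1-\beta}^\varepsilon$ prove the Claim.

One value of $\varepsilon$ works for all $n$; fix it. By starting with larger sets and deleting vertices, we may assume that $A=K\cup I$ in the Claim has size in $S$. We show that $G$ induces all of $\operatorname{Sym}(K)\times\operatorname{Sym}(I)$ on $A$.

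Extend $A$ to a split graph $B=(K',I')$ as follows. Give the $i$th vertex of $I$ its own $i+1$ new neighbours in the clique. Give the $i$th vertex of $K$ its own $i+1$ new leaves. Add isolated vertices so that $|B|\in S$.

New vertices have degree $0$, $1$ or $|K'|$. The vertices of $I$ have distinct degrees strictly between $1$ and $|K'|$, and those of $K$ have distinct degrees greater than $|K'|$. So every automorphism of $B$ fixes $A$ pointwise.

Given $\sigma\in\operatorname{Sym}(K)\times\operatorname{Sym}(I)$, property $(*)$ gives embeddings of $B$ extending the identity and $\sigma$. An element of $G$ carrying the first image to the second restricts to $\sigma$ on $A$.

The images of $x$ under these elements shatter the union of an $n$-subset of $K$ and an $n$-subset of $I$. Thus Lemma 4.1 applies to the class of all split graphs whose two parts have relation $\varepsilon$. Its first alternative gives all bipartite graphs, and its second gives all their complements. ∎

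## 5. The circular graph

Say that $\Gamma$ **cuts independent sets** if, for every $n$, some vertex has at least $n$ neighbours and $n$ non-neighbours in some independent set. Define **cuts cliques** similarly.

**Proposition 5.1.** *If $\Gamma$ has finite VC-dimension and cuts independent sets, then $\Gamma$ is the complement of $R(3)$.*

Assume these hypotheses throughout this section. Fix an indiscernible sequence $(a_i)_{i\in\mathbb Q}$ of distinct, pairwise non-adjacent vertices. Call a tuple **admissible** if it is conjugate to an increasing subsequence. Every independent set with size in $S$ has an admissible enumeration. Hence so does every finite subset of an infinite independent set.

An *end segment* of a linear order is an initial or final segment. A linear order on a set of vertices is **good** if every trace on the set is an end segment.

**Lemma 5.2.** *After possibly reversing $(a_i)$, every admissible tuple is in good order, and all its initial segments are traces.*

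*Proof.* Let $\mathcal W$ be the set of binary words recording traces on admissible tuples. It is closed under subsequences, and each of its words occurs on every admissible tuple of the right length. Some word is missing, because the VC-dimension is finite. So there is a bound $d$ on the number of changes of letter in a word of $\mathcal W$.

Since $\Gamma$ cuts independent sets, $\mathcal W$ has words with arbitrarily many zeros and ones. It therefore contains all words $1^p0^q$ or all words $0^p1^q$. After reversal, assume the former.

We claim that neither $0^n10^n$ nor $1^n01^n$ is in $\mathcal W$ for large $n$. Otherwise extraction gives an indiscernible sequence $(c_i,x_i)_{i\in\mathbb Q}$, with increasing tuples of the $c_i$ admissible, in which either
$$x_i\sim c_j\iff i=j\qquad\text{or}\qquad x_i\sim c_j\iff i\ne j.$$
The $x_i$ form a clique or an independent set. For finite $J\subseteq I\subset\mathbb Q$, put
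$$X(I,J)=\{c_i:i\in I\}\cup\{x_j:j\in J\},$$
and call $c_j$ *marked* if $j\in J$. The isomorphism type of this graph depends only on $|I|$ and $|J|$.

Take $n>\max(d,2)$ and $|I|\ge3n$, with $|I|+n\in S$. Let $J$ consist of the first $n$ elements of $I$, and $J'$ of those in positions $2,4,\dots,2n$. Let $y$ have trace $\{c_j:j\in J\}$ on $\{c_i:i\in I\}$. Some $g\in G$ maps $X(I,J)$ onto $X(I,J')$. No such $g$ can send marked $c_i$ to marked $c_i$ and unmarked $c_i$ to unmarked $c_i$, since the trace of $g(y)$ would then have more than $d$ changes.

Degrees force $g$ to do exactly this, unless the $x_i$ are independent and $x_i\sim c_j$ just when $i=j$. In that case $X(I,J)$ is a matching with isolated vertices. So $g(y)$ is adjacent to no $c_i$ with $i\in I\setminus J'$, and to at least one end of each edge $c_jx_j$ with $j\in J'$. It is adjacent to at most $d$ of these $c_j$. Thus, for at least $n-d$ indices, it is adjacent to $x_j$ and not to $c_j$.

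Since $n$ is arbitrary, indiscernibility gives, for every finite $I$, a vertex $z$ adjacent to all $x_i$ and no $c_i$ with $i\in I$. Repeat the comparison with $z$ added to both graphs, now taking $|I|+n+1\in S$. The vertex $z$, the $x_j$, the marked $c_i$ and the unmarked $c_i$ have degrees $n,2,1,0$ respectively. This gives the same contradiction and proves the claim.

Finally, suppose that a vertex has pattern $(\delta,1-\delta,\delta)$ on $a_p,a_q,a_r$, where $p<q<r$. Consider its trace on the whole sequence. By the claim, $\delta$ occurs only finitely often on one side of $q$, say the left. Then $1-\delta$ occurs infinitely often on both sides of $p$, contradicting the claim. So $010,101\notin\mathcal W$. ∎

Because all initial segments are traces, the good order on an admissible tuple is unique up to reversal. These orders therefore fit together to give a good order on every infinite independent set.

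*Proof of Proposition 5.1.* By Lemma 5.2 and extraction, we may rechoose $(a_i)$, without changing the admissible tuples, as part of an indiscernible sequence $(a_i,b_i)_{i\in\mathbb Q}$ with
$$a_i\sim b_j\iff i\le j.$$

**Step 1: the $b_i$ are independent.**

Otherwise they form a clique, and $\Gamma$ cuts cliques. By Lemma 5.2 for the complement, every clique with size in $S$ has a good order.

Fix $l\in S$ and a much larger $k\in S$. Let $T$ consist of the first $k-2$ terms of $b_2,a_3,b_3,a_4,\dots$. The graphs $\{b_1,a_2\}\cup T$ and $\{a_1,a_2\}\cup T$ are isomorphic, so some $g\in G$ maps the first onto the second. It fixes $T$ pointwise: when the terms of $T$ are deleted in reverse order, each in turn is the unique isolated or dominating vertex. Hence $a=g(b_1)$ lies in $\{a_1,a_2\}$.

Put $u=g(a_0)$ and $v=g(a_1)$. These vertices are non-adjacent. Both are adjacent to $a$ and to every $b_j\in T$, and neither is adjacent to $a_3$. As $010\notin\mathcal W$, both are adjacent to $a_0$.

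In the $l$-clique $\{a,u,b_3,\dots,b_l\}$, the sets of non-neighbours of $a_0$, $v$ and $a_3$ are $\{a\}$, $\{u\}$ and $\{a,u\}$. These cannot all be end segments, a contradiction.

**Step 2: every end segment of an admissible tuple is a trace.**

For each $t$, the set $I_t=\{a_i:i>t\}\cup\{b_j:j<t\}$ is independent. On a finite subset of $I_t$, each initial segment of the $a$'s is a trace, and so is each final segment of the $b$'s. Hence, up to reversal, the good order on $I_t$ lists the $a$'s increasingly and then the $b$'s increasingly. In particular, the natural order on all the $b_j$ is good.

Both singletons in $\{a_1,b_0\}$ are traces, so $01\in\mathcal W$. A vertex with this pattern on $(a_0,a_1)$ has a nonempty proper final segment of $(a_i)_{i\in\mathbb Q}$ as its trace. So all words $0^p1^q$ lie in $\mathcal W$.

**Step 3: $G$ is transitive on vertices and on edges.**

A vertex with a neighbour among the $a_i$ has infinitely many. It is then the centre of a star with size in $S$, so it is conjugate to $b_0$. It follows that every vertex lies in an infinite independent set, and Lemma 2.1 gives vertex-transitivity.

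Any edge is therefore conjugate to some $a_0x$. This edge lies in a star with centre $x$ and size in $S$. That star is conjugate to one with centre $b_1$ and leaves among the $a_i$ with $i<1$. By indiscernibility, the edge is conjugate to $a_0b_1$.

**Step 4: no triangle is anticomplete to an infinite independent set.**

Let $k\in S$, and let an edge $xy$ be anticomplete to an independent $(k-2)$-set $U$. This configuration is conjugate to the edge $a_0b_1$ with $\{a_2,\dots,a_{k-1}\}$. By Step 2, the good orders on $U\cup\{x\}$ and $U\cup\{y\}$ therefore place $x$ and $y$ at opposite ends of $U$. This cannot hold for all three edges of a triangle.

**Step 5: $\Gamma$ is triangle-free.**

Otherwise some $x$ is adjacent to $a_0$ and $b_1$. By Step 4, $x$ has a neighbour in $\{a_i:i>1\}$ and a neighbour in $\{b_j:j<0\}$. Traces are convex, so $x$ is adjacent to $a_i$ and $b_i$ whenever $0\le i\le1$.

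Take a star of size $k\in S$ with centre $x$. Let its leaves be $b_{1/4}$, $a_{1/2}$, and further vertices $a_i$ with $1/2<i<1$. The neighbours $a_{1/4}$ and $b_{1/2}$ of $x$ have two different singletons as their traces on the leaves.

This star is conjugate to the star with centre $b_k$ and leaves $a_1,\dots,a_{k-1}$. There the two singletons must be $\{a_1\}$ and $\{a_{k-1}\}$. So some $w$ is adjacent to $b_k$ and $a_1$, but not to $a_2$. The triangle $\{w,a_1,b_k\}$ is anticomplete to $\{a_i:i>k\}$, contradicting Step 4.

**Step 6: determination of the age.**

Every independent set of size two or three extends to an infinite one. For a pair, move one vertex to $a_0$; the other then has infinitely many non-neighbours among the $a_i$. For a triple, we can now move two vertices onto $\{a_0,a_1\}$; the third is then non-adjacent to all $a_i$ with $0<i<1$. By Step 2, each such set has a common neighbour, and each non-adjacent pair is shattered.

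Fix a vertex $v$. Its neighbourhood $M$ is infinite and independent; give it a good order. Each vertex outside $M\cup\{v\}$ has a nonempty proper trace on $M$. Let $X$ consist of those whose trace is initial, and $Y$ of those whose trace is final.

Since $\Gamma$ is triangle-free, $X$ and $Y$ are independent. Moreover, $x\in X$ and $y\in Y$ are adjacent exactly when their traces are disjoint. One direction follows from triangle-freeness. For the other, if $x\not\sim y$, then $\{v,x,y\}$ has a common neighbour.

For a finite linear order $Z$ coloured with $M,X,Y$, define a graph $\Gamma_Z$ on $Z\cup\{v\}$. Writing $m,x,y$ for elements of the respective colours, its edges are given by
$$v\sim m,\qquad m\sim x\iff m<x,\qquad m\sim y\iff y<m,\qquad x\sim y\iff x<y.$$

Every finite subgraph of $\Gamma$ containing $v$ has this form. To see this, place each vertex of $X\cup Y$ at the boundary of its trace in $M$, putting $X$ before $Y$ when boundaries coincide.

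Conversely, given $Z$ of size $n$, choose $m_0<\dots<m_n$ in $M$. Represent the $i$th element of $Z$, according to its colour, by $m_i$, by a vertex with trace $\{m_0,\dots,m_{i-1}\}$ on this set, or by one with trace $\{m_i,\dots,m_n\}$. These vertices exist by Step 2, and give an embedding of $\Gamma_Z$.

The complement of $R(3)$ has the same description. Rotate it so that $v=0$ is a vertex. Let $Y,M,X$ be the vertices in $(0,\frac13)$, $(\frac13,\frac23)$ and $(\frac23,1)$ respectively, and order all of them by residue modulo $\frac13$. The displayed rules hold, and all three colours are dense. So the two ages agree, and Lemma 2.3 completes the proof. ∎

## 6. Graphs that cut neither cliques nor independent sets

**Proposition 6.1.** *If $\Gamma$ cuts neither cliques nor independent sets, then it or its complement is a disjoint union of infinite cliques, is some $M_t$, or is one of (A1)–(A3).*

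*Proof.* Choose $c$ so that, in any clique or independent set, every vertex of $\Gamma$ has at most $c$ neighbours or at most $c$ non-neighbours. The **line** of an infinite clique $K$ is
$$L(K)=\{x: x\text{ is adjacent to all but finitely many vertices of }K\}.$$
A **co-line** is a line of the complement.

If $K'$ is an infinite clique and $K'\cap L(K)$ is infinite, then $L(K')=L(K)$. Indeed, suppose that $x$ lies in just one of these lines. Choose $c+1$ vertices of $K'\cap L(K)$, and then $c+1$ vertices of $K$ adjacent to all of them. In both choices, avoid the finitely many vertices with exceptional adjacency to $x$. The resulting clique contradicts the choice of $c$.

For each line $L$, fix an infinite clique $K_L$ defining it. It meets every other line in a finite set. Successive choices therefore give the following.

> $(**)$ Let $A$ be finite and $L_1,\dots,L_r$ distinct lines. There are pairwise anticomplete cliques $C_i\subseteq K_{L_i}$ of any prescribed finite sizes, with $C_i$ disjoint from $A$ and from $L_j$ for $j\ne i$. They can be chosen so that each $a\in A$ is complete to $C_i$ if $a\in L_i$, and anticomplete to it otherwise.

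If $|C_i|>2c$, then $L_i$ is the set of vertices with more than $c$ neighbours in $C_i$. Take two such cliques with different sizes summing to an element of $S$. This shows that $G$ is transitive on ordered pairs of distinct lines.

The union $P$ of the lines is the set of vertices lying in infinite cliques. If it is nonempty, it is one orbit, by Lemma 2.1.

**Case 1: there are infinitely many lines.**

By $(**)$ with singletons, no vertex lies in $c+1$ lines and misses $c+1$ others. Some vertex of $P$ misses $c+1$ lines. So all vertices of $P$ lie in the same finite number $s$ of lines.

Every finite set is thus disjoint from some line, and so has a common non-neighbour outside itself. By iteration, it is anticomplete to an infinite independent set. Lemma 2.1 shows that $G$ is transitive on vertices and on non-edges. Adding isolated vertices to reach a size in $S$ shows that $G$ is transitive on edges and on triangles.

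By $(**)$, some non-edge lies in no line, some edge lies in exactly one line, and some triangle lies in a line. Hence lines are cliques, every edge lies in exactly one line, and every triangle lies in a line.

Suppose that $s\ge2$. Then two lines meet, so any two meet. Take two lines through a vertex $x$ and a third line missing $x$. Their three intersection points form a triangle contained in no line, a contradiction. So $s=1$, and $\Gamma$ is a disjoint union of infinite cliques.

By complementation, only the following case remains.

**Case 2: there are finitely many lines and finitely many co-lines.**

By $(**)$ and transitivity on $P$, the lines are pairwise disjoint. So are the co-lines.

We show that lines and co-lines cannot both exist. Let $K$ be an infinite clique and $I$ an infinite independent set, with co-line $M(I)$. Counting edges between disjoint $(2c+1)$-subsets of $K$ and $I$ rules out each of the following:

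1. $I\cap L(K)=\varnothing$ and $K\cap M(I)=\varnothing$;
2. $I\subseteq L(K)$ and $K\subseteq M(I)$.

Since the first is impossible, $P$ meets the union of the co-lines. Both are orbits, so they are equal. Thus the nonempty intersections of a line and a co-line partition $P$ into finitely many conjugate cells. Some cell contains an infinite clique, and some cell contains an infinite independent set. So one cell contains both, which gives the second impossible situation.

After complementing, we may therefore assume that $\Gamma$ has no infinite independent set. Let its lines be $L_1,\dots,L_r$. By Ramsey's theorem, $r\ge1$ and $F=V\setminus P$ is finite.

Every infinite subset of $L_i$ contains an infinite clique, whose line is $L_i$. So a vertex in $L_i$ has finitely many non-neighbours there, and a vertex outside $L_i$ has finitely many neighbours there. The neighbours of $F$ in $P$ form a finite invariant set, which must be empty.

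Define an auxiliary graph on $P$ by joining non-adjacent vertices in the same line and adjacent vertices in different lines. It is locally finite and $G$-invariant. Its components have bounded diameter, since $G$ has finitely many orbits on pairs. So they are finite; call them **blocks**. Vertices in different blocks are adjacent in $\Gamma$ exactly when they lie in the same line.

All edges within lines extend to infinite cliques, so they are conjugate. Some of them join different blocks, so all do. The nonempty intersections of blocks with lines are therefore independent, and they have a common size $t$ by transitivity on $P$. Thus $L_i\cong M_t$.

Isomorphic finite subsets of $V\setminus L_1$ are conjugate. Indeed, by $(**)$ we can add to each a larger clique from $L_1$, anticomplete to it, to reach a size in $S$. This clique is the unique largest component.

If $r=1$, it follows that $F$ is set-homogeneous, and hence homogeneous by Ronse's theorem. So $\Gamma$ is $M_t$ or is of type (A1). If $r\ge2$, comparing single vertices shows that $F=\varnothing$.

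If $r\ge3$, compare pairs in $L_2\cup L_3$. All edges there lie within lines, and all non-edges lie between lines. By transitivity on pairs of lines, $\Gamma$ is a disjoint union of infinite cliques.

Finally, let $r=2$. If no edge joins the lines, then $\Gamma=M_t+M_t$. Otherwise every block meets both lines. Suppose that a block contains non-adjacent vertices $x\in L_1$ and $y\in L_2$. Adding vertices of $L_1$ from distinct new blocks gives a copy of $K_{k-1}+K_1$, with $k\in S$, having two vertices in one block. There is also a copy with all its vertices in different blocks, a contradiction. So $\Gamma$ is of type (A3). ∎

## 7. Proofs of Theorem A and Corollary B

Propositions 4.2, 5.1 and 6.1, applied to $\Gamma$ and its complement, cover all cases. This proves necessity in Theorem A.

Conversely, $R(3)$ is set-homogeneous [5], and (A1)–(A3) are $k$-homogeneous for all large $k$ [1]. We recall the reason for the latter. A large finite subset contains a large clique, which lies in one copy of $M_t$. A vertex belongs to that copy exactly when it has at least two neighbours in the clique. An isomorphism between large finite subsets therefore respects the two pieces of the graph, the parts, and the pairing in (A3). So it extends to an automorphism.

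None of (A1)–(A3) is set-homogeneous. Type (A1) is not vertex-transitive, and (A2) has two orbits of non-edges. Type (A3) has edges that lie in triangles and edges that do not. This proves Corollary B(1).

The graph $R(3)$ is not $k$-homogeneous for any $k\ge3$. Indeed, in its complement, $k$ points in a short arc are independent, and exactly two of their singletons are traces. Corollary B(2) now follows from the list. ∎

## 8. Tournaments

*Proof of Theorem C.* Let $T$ be $k$-set-homogeneous for all $k$ in an infinite set $S$. As before, $G=\operatorname{Aut}(T)$ is oligomorphic.

For finite $B\subseteq T$, let $G_{(B)}$ be its pointwise stabiliser. Let $\operatorname{acl}(B)$ be the union of the finite $G_{(B)}$-orbits. This is a finite set containing $B$. A **$B$-class** is an equivalence class of $T\setminus B$ under the relation of having the same out-neighbours in $B$.

**Step 1: $N=G_{(\operatorname{acl}(B))}$ is transitive on every infinite $B$-class $P$.**

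Since $N$ has finitely many orbits, it has an infinite orbit $O\subseteq P$. Let $x\in P$, and choose $n>|B|+1$ with $n+|B|\in S$. By Ramsey's theorem, there are transitive $n$-vertex subtournaments $L$ and $L'$ with
$$L\subseteq O,\qquad x\in L'\subseteq O\cup\{x\}.$$
For $L'$, use an infinite set of in-neighbours or out-neighbours of $x$ in $O$.

There is an isomorphism $f:B\cup L\to B\cup L'$ fixing $B$ pointwise. So some $g\in G$ maps $B\cup L$ onto $B\cup L'$. We claim that the automorphism $f^{-1}g$ of $B\cup L$ fixes $L$ pointwise.

Call an arc $u\to v$ of $B\cup L$ a *twin arc* if every other vertex relates in the same way to $u$ and $v$. Two twin arcs $u\to v$ and $u\to v'$ would force both $v\to v'$ and $v'\to v$. Likewise, no two twin arcs share a head. The first vertex on a directed path of twin arcs dominates all later ones, so there is no cycle of twin arcs. Thus the twin arcs form disjoint directed paths.

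One of these paths contains $L$, and so has more than half the vertices. Every automorphism preserves this path and hence fixes it pointwise. This proves the claim.

Consequently $g(L)=L'$ and $g(B)=B$. So $g$ normalises $N$, and $g(O)$ is an $N$-orbit containing $L'$. It meets $O$, so it equals $O$. Hence $x\in O$.

**Step 2: $\operatorname{acl}(B)=B$ for every finite $B$.**

For $B=\varnothing$, this follows from Step 1. Inductively, let $B=B_0\cup\{x\}$ with $\operatorname{acl}(B_0)=B_0$, and suppose that $a\in\operatorname{acl}(B)\setminus B$.

The $B_0$-class $Q$ of $a$ is infinite, so it is one $G_{(B_0)}$-orbit by Step 1. It contains arbitrarily large transitive subtournaments. Moving their middle vertices to $a$ shows that $a$ has infinitely many in-neighbours and infinitely many out-neighbours in $Q$.

The set $Q\setminus\{x\}$ is a union of at most two $B$-classes. The one containing $a$ is finite by Step 1, because $G_{(\operatorname{acl}(B))}$ fixes $a$. The other therefore contains both in-neighbours and out-neighbours of $a$. But Step 1 makes it an orbit of a group fixing $a$, a contradiction.

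Steps 1 and 2 show that every $B$-class is infinite and is a single $G_{(B)}$-orbit. By induction on the size of its domain, every finite partial isomorphism extends to an automorphism. ∎

## References

1. O. Ahlman, *$>k$-homogeneous infinite graphs*, arXiv:1601.07307.
2. A. Assari, N. Hosseinzadeh and D. Macpherson, *Set-homogeneous hypergraphs*, arXiv:2202.09613.
3. P. J. Cameron, *Oligomorphic Permutation Groups*, Cambridge University Press, 1990.
4. G. Cherlin, *The classification of countable homogeneous directed graphs and countable homogeneous $n$-tournaments*, Mem. Amer. Math. Soc. 131 (1998), no. 621.
5. M. Droste, M. Giraudet, H. D. Macpherson and N. Sauer, *Set-homogeneous graphs*, J. Combin. Theory Ser. B 62 (1994), 63–95.
6. M. Droste and H. D. Macpherson, *On $k$-homogeneous posets and graphs*, J. Combin. Theory Ser. A 56 (1991), 1–15.
7. H. Enomoto, *Combinatorially homogeneous graphs*, J. Combin. Theory Ser. B 30 (1981), 215–223.
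8. A. Gardiner, *Homogeneous graphs*, J. Combin. Theory Ser. B 20 (1976), 94–102.
9. R. Gray, D. Macpherson, C. E. Praeger and G. F. Royle, *Set-homogeneous directed graphs*, J. Combin. Theory Ser. B 102 (2012), 474–520; arXiv:1011.4216.
10. A. H. Lachlan, *Countable homogeneous tournaments*, Trans. Amer. Math. Soc. 284 (1984), 431–461.
11. A. H. Lachlan and R. E. Woodrow, *Countable ultrahomogeneous undirected graphs*, Trans. Amer. Math. Soc. 262 (1980), 51–94.
12. C. H. Li, F.-G. Yin and J.-X. Zhou, *The finite $k$-set homogeneous graphs*, arXiv:2602.19882.
13. C. Ronse, *On homogeneous graphs*, J. London Math. Soc. (2) 17 (1978), 375–379.
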